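\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.22in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Log-concavity and gamma polynomials]{Log-concavity and gamma polynomials:\\ a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric polynomial $h(x)=\sum_i h_ix^i$ is encoded by its $\gamma$-polynomial $\gamma_h(x)$. Answering a question of Br\"and\'en, Ferroni, and Jochemko, it was shown by Ferroni, Panova, and Venturello that $h(x)$ is log-concave without internal zeros whenever $\gamma_h(x)$ is. Their proof combines a sign analysis of binomial expressions with an inequality obtained by counting lattice paths. We give a short proof that needs neither. It rests on a single identity, which shows that the quantities $h_i^2-h_{i-1}h_{i+1}$ weakly increase as $i$ moves towards the center of symmetry.
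\end{abstract}

\maketitle

\section{Introduction}

Inequalities among the coefficients of a combinatorial polynomial are often easier to see after a change of basis. This article concerns one such change of basis and its effect on log-concavity. We call $h(x)=h_0+h_1x+\cdots+h_nx^n$ \emph{log-concave} if its coefficients are nonnegative and $h_i^2\geq h_{i-1}h_{i+1}$ for $0<i<n$. It has \emph{no internal zeros} if the indices of its nonzero coefficients are consecutive integers.

We call $h(x)$ \emph{symmetric} with center $n/2$ if $h_i=h_{n-i}$ for all $i$, where $h_n=0$ is permitted. Such a polynomial has a unique expansion
\begin{equation}\label{eq:gamma}
    h(x)=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_j\,x^j(1+x)^{n-2j},
\end{equation}
and $\gamma_h(x):=\sum_j\gamma_jx^j$ is its \emph{$\gamma$-polynomial}. The survey \cite{Ath} describes the many uses of this expansion.

Several properties pass from $\gamma_h(x)$ to $h(x)$. Br\"and\'en \cite{Bra} and Gal \cite{Gal} proved this for the property of having only nonpositive real zeros. Br\"and\'en, Ferroni, and Jochemko \cite[Theorem~3.3]{BFJ} proved it for ultra log-concavity without internal zeros, by means of Lorentzian polynomials, and asked about ordinary log-concavity. Ferroni, Panova, and Venturello settled that question.

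\begin{theorem}[{\cite[Theorem~1.3]{FPV}}]\label{thm:main}
    If the $\gamma$-polynomial of a symmetric polynomial $h(x)$ is log-concave without internal zeros, then so is $h(x)$.
\end{theorem}

The only earlier proof we know is that of \cite{FPV}. It expands
\[
    \Delta_i:=h_i^2-h_{i-1}h_{i+1}
\]
in the monomials $\gamma_j\gamma_k$ and groups them by the value of $j+k$. An explicit computation shows that the coefficients in each group change sign at most once, a lattice path argument shows that their sum is nonnegative, and summation by parts finishes the proof.

Our aim is to give a much shorter proof. We work with the difference $\Delta_i-\Delta_{i-1}$ instead of $\Delta_i$. This difference is a $2\times2$ determinant formed from the coefficients of $(1+x)^2h(x)$ and $xh(x)$, whose $\gamma$-polynomials are $\gamma_h(x)$ and $x\gamma_h(x)$. When the determinant is expanded, every term is visibly nonnegative. We obtain the following refinement along the way.

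\begin{theorem}\label{thm:monotone}
    Let $h(x)$ be symmetric with center $n/2$, and set $h_{-1}=h_{n+1}=0$. If $\gamma_h(x)$ is log-concave without internal zeros, then
    \[
        0\leq\Delta_0\leq\Delta_1\leq\cdots\leq\Delta_{\lfloor n/2\rfloor}.
    \]
\end{theorem}

The proof is self-contained, but its tools have a history. The goal of writing $\Delta_i$ as a nonnegative combination of differences of products $\gamma_j\gamma_k$ is taken from \cite[Section~2]{FPV}; see Wang and Yeh \cite{WY} for a general framework of this kind. Our expansion of the determinant is the Cauchy--Binet formula of order two. This is a standard tool in total positivity \cite{Kar}, and Liu and Mao \cite{LM} recently used it on another question from \cite{BFJ}. Comparing consecutive expressions of the form $\Delta_i$ is a familiar device in proofs of Tur\'an inequalities for orthogonal polynomials; see for instance \cite{Szw}. What we contribute is the pairing of $(1+x)^2h(x)$ with $xh(x)$, and the resulting identity in Lemma~\ref{lem:identity}.

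\section{The set up}

From now on $n\geq0$ is fixed and $h(x)$ is given by \eqref{eq:gamma}. We put $h_i=0$ unless $0\leq i\leq n$, and $\gamma_j=0$ unless $0\leq j\leq\lfloor n/2\rfloor$. Then $\Delta_i$ is defined for every integer $i$, and
\[
    \Delta_{-1}=0,\qquad \Delta_{n-i}=\Delta_i.
\]
Log-concavity of $\gamma_h(x)$ enters only through the following well-known fact (compare \cite[Lemma~2.2]{FPV}).

\begin{lemma}\label{lem:ratios}
    If $\gamma_h(x)$ is log-concave without internal zeros, then $\gamma_j\gamma_{k-1}\geq\gamma_{j-1}\gamma_k$ for all $j<k$.
\end{lemma}

\begin{proof}
    We may assume that $\gamma_{j-1}\gamma_k>0$. Then $\gamma_{j-1},\gamma_j,\ldots,\gamma_k$ are all positive, and log-concavity gives $\gamma_j/\gamma_{j-1}\geq\gamma_{j+1}/\gamma_j\geq\cdots\geq\gamma_k/\gamma_{k-1}$.
\end{proof}

\begin{example}\label{ex:six}
    For $n=6$ we have $h_0=\gamma_0$, $h_1=6\gamma_0+\gamma_1$, $h_2=15\gamma_0+4\gamma_1+\gamma_2$, and $h_3=20\gamma_0+6\gamma_1+2\gamma_2+\gamma_3$. Expanding and regrouping yields
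    \begin{align*}
        \Delta_2-\Delta_1={}&84\,\gamma_0^2+56\,\gamma_0\gamma_1+28\,\gamma_0\gamma_2\\
        &+9\,(\gamma_1^2-\gamma_0\gamma_2)+6\,(\gamma_1\gamma_2-\gamma_0\gamma_3)+(\gamma_2^2-\gamma_1\gamma_3).
    \end{align*}
    Under the hypothesis of Lemma~\ref{lem:ratios}, each of the six terms is nonnegative.
\end{example}

\section{The first step of the proof}

The regrouping in Example~\ref{ex:six} is an instance of a general identity, valid for arbitrary real numbers $\gamma_j$.

\begin{lemma}\label{lem:identity}
    Fix an integer $i$ with $0\leq i\leq n/2$, and define the positive numbers
    \[
        w_j:=\frac{(n+2-2j)!}{(i+1-j)!\,(n+2-i-j)!}\qquad(0\leq j\leq i+1).
    \]
    Then
    \begin{equation}\label{eq:identity}
        \Delta_i-\Delta_{i-1}=(n+1-2i)\sum_{0\leq j<k\leq i+1}(k-j)\,w_jw_k\,(\gamma_j\gamma_{k-1}-\gamma_{j-1}\gamma_k).
    \end{equation}
\end{lemma}

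\begin{proof}
    Let $g(x):=(1+x)^2h(x)$, with coefficients $g_r=h_r+2h_{r-1}+h_{r-2}$. The terms $2h_{i-1}h_i$ cancel in $g_ih_i-g_{i+1}h_{i-1}$, leaving
    \begin{equation}\label{eq:det}
        g_ih_i-g_{i+1}h_{i-1}=(h_i+h_{i-2})h_i-(h_{i+1}+h_{i-1})h_{i-1}=\Delta_i-\Delta_{i-1}.
    \end{equation}
    By \eqref{eq:gamma}, with both sums over $0\leq j\leq\lfloor n/2\rfloor+1$,
    \begin{equation}\label{eq:two}
        g(x)=\sum_j\gamma_j\,x^j(1+x)^{n+2-2j},\qquad
        xh(x)=\sum_j\gamma_{j-1}\,x^j(1+x)^{n+2-2j}.
    \end{equation}
    We read off the coefficients of $x^i$ and $x^{i+1}$, to which only the terms with $j\leq i+1$ contribute. Put $a:=i+1$ and $b:=n+2-i$. For $0\leq j\leq i+1$, the coefficients of $x^i$ and $x^{i+1}$ in $x^j(1+x)^{n+2-2j}$ are
    \[
        \binom{n+2-2j}{i-j}=(a-j)\,w_j\qquad\text{and}\qquad\binom{n+2-2j}{i+1-j}=(b-j)\,w_j,
    \]
    the first being zero when $j=i+1$. Hence \eqref{eq:two} gives, with all indices running from $0$ to $i+1$,
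    \begin{align*}
        g_i&=\sum_j(a-j)\,w_j\gamma_j, & g_{i+1}&=\sum_j(b-j)\,w_j\gamma_j,\\
        h_{i-1}&=\sum_k(a-k)\,w_k\gamma_{k-1}, & h_i&=\sum_k(b-k)\,w_k\gamma_{k-1}.
    \end{align*}
    Substitute these into \eqref{eq:det}. Since $(a-j)(b-k)-(b-j)(a-k)=(b-a)(k-j)$, we get
    \[
        \Delta_i-\Delta_{i-1}=(b-a)\sum_{j,k}(k-j)\,w_jw_k\,\gamma_j\gamma_{k-1}.
    \]
    Finally, $b-a=n+1-2i$, and combining the terms $(j,k)$ and $(k,j)$ gives \eqref{eq:identity}.
\end{proof}

\begin{example}
    For $n=6$ and $i=2$ we have $(w_0,w_1,w_2,w_3)=(\tfrac{28}{3},3,1,\tfrac13)$ and $n+1-2i=3$. The six pairs $j<k$ in \eqref{eq:identity} give exactly the six terms of Example~\ref{ex:six}.
\end{example}

\section{The second step of the proof}

It remains to look at the signs in \eqref{eq:identity}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:monotone}]
    Let $0\leq i\leq n/2$. In \eqref{eq:identity} the factors $n+1-2i$, $k-j$, and $w_jw_k$ are positive, and the last factor is nonnegative by Lemma~\ref{lem:ratios}. Thus $\Delta_i\geq\Delta_{i-1}$. As $\Delta_{-1}=0$, this proves Theorem~\ref{thm:monotone}, and the symmetry $\Delta_{n-i}=\Delta_i$ then gives $\Delta_i\geq0$ for all $0\leq i\leq n$.

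    The polynomial $x^j(1+x)^{n-2j}$ has positive coefficients in degrees $j,\ldots,n-j$ and no other terms. These intervals are nested and all $\gamma_j$ are nonnegative, so by \eqref{eq:gamma} the coefficients of $h(x)$ are nonnegative and have no internal zeros. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
    The log-concavity in Theorem~\ref{thm:main} is strict on the support of $h(x)$. Indeed, suppose $h(x)\neq0$ and let $s$ be the least index with $\gamma_s>0$. The support is $\{s,\ldots,n-s\}$, and Theorem~\ref{thm:monotone} gives $\Delta_i\geq\Delta_s=\gamma_s^2>0$ for every $i$ in it.
\end{remark}

\begin{remark}
    Lemma~\ref{lem:identity} also recovers the inequality that is proved with lattice paths in \cite[Theorem~4.2]{FPV}: if $\gamma_j=u^j$ for $0\leq j\leq\lfloor n/2\rfloor$, then each $\Delta_i$ is a polynomial in $u$ with nonnegative coefficients. For this choice, every factor $\gamma_j\gamma_{k-1}-\gamma_{j-1}\gamma_k$ in \eqref{eq:identity} is either $0$ or $u^{j+k-1}$, so it suffices to sum \eqref{eq:identity} over $0,1,\ldots,i$.
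\end{remark}

\end{document}
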